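# A short construction of martingale solutions to the nonhomogeneous Navier–Stokes equations with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang and Wang obtained martingale solutions of the three-dimensional variable-density incompressible Navier–Stokes equations driven by Wiener and Poisson noise. We give a short, self-contained proof of their theorem under weaker hypotheses. The approximations come from a recursion with linear steps, tightness comes from one elementary inequality, and the noise is kept fixed in the limit. The proof uses no Itô formula, stopping times, Aubin–Lions lemma, Skorokhod representation or martingale representation.

## 1. The theorem

Let $D\subset\mathbb R^3$ be bounded and open, and let $\nu,T>0$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm. Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(D)^3$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$.

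Let $(Z,\mu)$ be a σ-finite measure space, with $Z=Z_0\sqcup Z_1$ and $\mu(Z_1)<\infty$. The jump coefficient is $F$ on $Z_0$ and $G$ on $Z_1$. Put $J=F1_{Z_0}+G1_{Z_1}$.

**Hypothesis (H).** The maps $f,g_1,\dots,g_d:(0,T)\times H\to L^2(D)^3$ are measurable, and continuous in $u\in H$. The map $J:H\times Z\to L^2(D)^3$ is measurable, and $u\mapsto J(u,\cdot)$ is continuous into $L^2(\mu;L^2(D)^3)$. Moreover,
$$\|f(t,u)\|+\|g(t,u)\|\le C(1+\|u\|),\qquad \int_Z\|J(u,z)\|^p\mu(dz)\le C(1+\|u\|^p)\quad(p=2,4).$$

**Theorem.** *Assume (H). Let $u_0\in L^2(D)^3$, and let $\rho_0$ be measurable with $0<m\le\rho_0\le M$. There is a filtered probability space satisfying the usual conditions that carries:*

- *a $d$-dimensional Brownian motion $W$ and an independent Poisson random measure $\pi$ of intensity $dt\,\mu(dz)$, both relative to the filtration;*
- *progressively measurable processes $\rho,u$ with the following properties.*

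*(a) We have $m\le\rho\le M$ and $\rho\in C([0,T];L^2(D))$. The process $u$ is weakly càdlàg in $H$, and*
$$\mathbb E\sup_{t\le T}\|u(t)\|^4+\mathbb E\|u\|_{L^2(0,T;V)}^4<\infty .$$

*(b) Put $\tilde\pi=\pi-dt\,\mu(dz)$. For every $\varphi\in H^1(D)$ and $\psi\in V$, almost surely, for all $t\in[0,T]$,*
$$\langle\rho(t)-\rho_0,\varphi\rangle=\int_0^t\langle\rho u,\nabla\varphi\rangle\,ds,\tag{1}$$
$$\begin{aligned}\langle\rho(t)u(t)-\rho_0u_0,\psi\rangle={}&\int_0^t\big[\langle\rho u,u\cdot\nabla\psi\rangle-\nu\langle\nabla u,\nabla\psi\rangle+\langle\rho f(s,u),\psi\rangle\big]ds\\&+\int_0^t\langle\rho g(s,u),\psi\rangle\,dW+\int_0^t\!\!\int_{Z_0}\langle\rho F(u(s-),z),\psi\rangle\,\tilde\pi(ds,dz)\\&+\int_0^t\!\!\int_{Z_1}\langle\rho G(u(s-),z),\psi\rangle\,\pi(ds,dz).\end{aligned}\tag{2}$$

At $t=0$ this gives $\rho(0)=\rho_0$ and $\langle\rho_0u(0),\psi\rangle=\langle\rho_0u_0,\psi\rangle$. Thus $u(0)=u_0$ if $u_0\in H$. If $u_0\notin H$, one may reset the single value $u(0):=u_0$ without affecting (b) or the moment bounds.

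With $Z_0=\{|z|<1\}$, the theorem contains Theorem 1.1 of Chen, Wang and Wang [4]. They assume in addition a smooth boundary, Lipschitz coefficients, and the growth condition for every $p\ge2$.

### Previous results

Deterministic weak solutions are due to Kazhikhov [9]; see also Simon [12]. Yashima [13] treated additive Wiener noise. Cutland and Enright [5] treated multiplicative Wiener noise using Loeb spaces. Sango [11] allowed non-Lipschitz Wiener noise and also vacuum, which is not considered in [4] or here.

For variable density with jumps, the only proof I know is that of [4]. It uses a Galerkin jump SDE coupled to a transport equation, Itô's formula, stopping times and the Burkholder–Davis–Gundy inequality. Compactness comes from products in negative Sobolev spaces and the Aubin–Simon lemma. After applying the Jakubowski–Skorokhod theorem, it re-identifies the noises and the approximate equations on a new probability space.

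That last step invokes a version of Skorokhod's theorem in which the Poisson measure does not depend on $n$. Brzeźniak, Kosmala, Motyl and Razafimandimby [3], following a remark of Ondreját, question such a version. For constant density they use a representation theorem for purely discontinuous martingales instead.

### What is new

The contribution is the proof, which makes three simplifications.

1. **Approximation.** We transport density and momentum by one volume-preserving flow, then solve a finite linear system. No SDE or fixed-point problem arises, and the energy inequality is Cauchy–Schwarz. This adapts Pironneau's transport–diffusion scheme [10, 7] to variable density and noise.
2. **Compactness.** Inequality (15) below controls the velocity by finitely many moments of the momentum. Tightness then follows by finite-dimensional approximation, in the spirit of [1].
3. **The limit.** We enlarge the probability space and keep the noise, following Jacod and Mémin [8]. One application of the Itô isometry handles the Wiener, small-jump and large-jump terms together. The idea of regularizing the integrand in time is found in Bensoussan [2].

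No result of these papers is assumed. Beyond basic measure theory and Sobolev spaces, we use the theorems of Rellich, Arzelà–Ascoli and Prokhorov, the Itô isometry, Doob's $L^2$ inequality and the discrete Gronwall lemma.

## 2. Set-up

It suffices to solve on $[0,T)$, since we may extend $f,g$ by zero and replace $T$ by $T+1$. Constants never depend on the approximation index $n$.

**One noise.** Fix a probability space $(\Omega,\mathcal F,P)$ carrying independent $W$ and $\pi$. Let $(\mathcal F_t)$ be the augmented filtration they generate. Compensate the large jumps by setting
$$b(t,u)=f(t,u)+\int_{Z_1}G(u,z)\,\mu(dz).$$
Equip $\Gamma=\{1,\dots,d\}\sqcup Z$ with the measure $\lambda=\text{counting measure}+\mu$, and let $\mathcal K=L^2(\lambda)$. Let $\sigma(t,u)$ be the function on $\Gamma$ equal to $g_i(t,u)$ at $i$ and to $J(u,z)$ at $z$. Then $b$ and $\sigma$ are continuous in $u$, with values in $L^2(D)^3$ and $L^2(\lambda;L^2(D)^3)$ respectively, and
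$$\|b(t,u)\|\le C(1+\|u\|),\qquad\int_\Gamma\|\sigma(t,u)\|^pd\lambda\le C(1+\|u\|^p)\quad(p=2,4).\tag{3}$$
For a square-integrable predictable $\mathcal K$-valued process $a$, write
$$I(a)(t)=\int_0^ta\,dL:=\sum_i\int_0^ta(s,i)\,dW_i+\int_0^t\!\!\int_Za(s,z)\,\tilde\pi(ds,dz).$$
The Itô isometry reads $\mathbb E|I(a)(t)|^2=\mathbb E\int_0^t\|a\|_{\mathcal K}^2ds$.

We use the same notation for $L^2(D)^3$-valued integrands $\phi$. If $\phi$ is deterministic, then
$$\mathbb E\Big\|\int\phi\,dL\Big\|^4\le3\Big(\iint\|\phi\|^2d\lambda\,ds\Big)^2+\iint\|\phi\|^4d\lambda\,ds.\tag{4}$$
Indeed, in an orthonormal basis the coordinates $\xi_i=\int\phi_i\,dL$ have covariances $c_{ij}=\iint\phi_i\phi_j\,d\lambda\,ds$. The Gaussian and Poisson characteristic functions give
$$\mathbb E\xi_i^2\xi_j^2=c_{ii}c_{jj}+2c_{ij}^2+\int\!\!\int_Z\phi_i^2\phi_j^2\,d\mu\,ds.$$
Sum over $i,j$, using $c_{ij}^2\le c_{ii}c_{jj}$.

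**A basis.** Apply Gram–Schmidt in $H$ to a countable subset of $\mathcal V$ that is dense in $V$. This gives an orthonormal basis $(e_j)\subset\mathcal V$ of $H$ whose span is dense in $V$. Let $P_N$ be the orthogonal projection of $L^2(D)^3$ onto $V_N=\operatorname{span}(e_1,\dots,e_N)$. Since $V\subset H$ is compact, there are $\varepsilon_N\to0$ with
$$\|y-P_Ny\|\le\varepsilon_N\|\nabla y\|\qquad(y\in V).\tag{5}$$

**Transport.** A field $v\in\mathcal V$ generates a smooth volume-preserving flow $\Phi_v^s$ of $D$. The operator $S_v^s\theta=\theta\circ\Phi_v^{-s}$ preserves products, integrals and pointwise bounds. For $\theta\in L^2(D)$, $\varphi\in H^1(D)$ and $s\ge0$,
$$\langle S_v^s\theta-\theta,\varphi\rangle=\int_0^s\langle S_v^\tau\theta,v\cdot\nabla\varphi\rangle\,d\tau,\qquad\|S_v^sv-v\|\le s\|\nabla v\|_\infty\|v\|.\tag{6}$$
For the identity, differentiate $\langle\theta,\varphi\circ\Phi_v^s\rangle$ for smooth $\varphi$ and use density. For the inequality, differentiate $v\circ\Phi_v^{-s}$.

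**The path space.** Give $\Theta=\{\theta\in L^2(D):m\le\theta\le M\}$ the weak topology. It is compact and metrizable. Since it is bounded in $L^\infty$,
$$(\theta,y)\mapsto\int_D\theta y\quad\text{is continuous on }\Theta\times L^1(D).\tag{7}$$
Let $\mathcal X$ be the set of pairs $(\rho,u)\in C([0,T];\Theta)\times L^2(0,T;H)$ that satisfy (1) for all $t$ and $\varphi$. By (7) it is closed, hence Polish. Its elements satisfy
$$|\langle\rho(t)-\rho(s),\varphi\rangle|\le M\|\nabla\varphi\|\int_s^t\|u\|\,d\tau\qquad(s\le t).\tag{8}$$
By (8) and Arzelà–Ascoli, $\{(\rho,u)\in\mathcal X:u\in\mathcal C\}$ is compact whenever $\mathcal C\subset L^2(0,T;H)$ is compact. So tightness in $\mathcal X$ only needs to be checked for the velocity.

## 3. The scheme

For each $n$, choose $h=h_n\le1/n$ with $T/h\in\mathbb N$, so small that
$$h^{1/2}\|\nabla v\|_\infty\le\|v\|\qquad(v\in V_n).\tag{9}$$
Let $t_k=kh$. Define $v_0\in V_n$ by $\langle\rho_0v_0,\psi\rangle=\langle\rho_0u_0,\psi\rangle$ for all $\psi\in V_n$.

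Given $\mathcal F_{t_k}$-measurable $(\rho_k,v_k)\in\Theta\times V_n$, set
$$u^n(t)=v_k,\qquad\rho^n(t)=S_{v_k}^{t-t_k}\rho_k\qquad(t_k\le t<t_{k+1}),$$
$$\rho_{k+1}=S_{v_k}^h\rho_k,\qquad w_k=S_{v_k}^hv_k,\qquad\xi_k=\int_{t_k}^{t_{k+1}}\rho^nb(s,v_k)\,ds+\int_{t_k}^{t_{k+1}}\rho^n\sigma(s,v_k)\,dL.$$
Then let $v_{k+1}\in V_n$ solve the positive definite linear system
$$\langle\rho_{k+1}v_{k+1},\psi\rangle+\nu h\langle\nabla v_{k+1},\nabla\psi\rangle=\langle\rho_{k+1}w_k+\xi_k,\psi\rangle\qquad(\psi\in V_n).\tag{10}$$

The map $(s,v,\theta)\mapsto S_v^s\theta$ is continuous from $\mathbb R\times V_n\times L^2$ to $L^2$. Hence $\rho_{k+1}$, $w_k$ and the integrands in $\xi_k$ are $\mathcal F_{t_k}$-measurable, and $v_{k+1}$ is $\mathcal F_{t_{k+1}}$-measurable.

Extend $\rho^n$ continuously to $t=T$. By (6), the adapted process $X_n=(\rho^n,u^n)$ satisfies (1) exactly, so it is a random element of $\mathcal X$. Put $U=U_n=\max_k\|v_k\|$.

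**Lemma 1 (energy).** $\ \mathbb EU^4+\mathbb E\big(\int_0^T\|\nabla u^n\|^2dt\big)^2\le C$.

*Proof.* Let $\mathcal E_k=\langle\rho_kv_k,v_k\rangle$, so that $\mathcal E_k\ge m\|v_k\|^2$ and $\mathcal E_0\le M\|u_0\|^2$. Take $\psi=v_{k+1}$ in (10), and put $y=w_k+\xi_k/\rho_{k+1}$. The right side of (10) is
$$\langle\rho_{k+1}y,v_{k+1}\rangle\le\tfrac12\langle\rho_{k+1}y,y\rangle+\tfrac12\mathcal E_{k+1}.$$
Volume preservation gives $\langle\rho_{k+1}w_k,w_k\rangle=\mathcal E_k$. Therefore
$$\mathcal E_{k+1}+2\nu h\|\nabla v_{k+1}\|^2\le\mathcal E_k+\eta_k,\qquad\eta_k:=2\langle w_k,\xi_k\rangle+\|\xi_k\|^2/m.\tag{11}$$

Write $\mathbb E_k=\mathbb E[\,\cdot\,|\mathcal F_{t_k}]$. Conditionally on $\mathcal F_{t_k}$, the integrands in $\xi_k$ are deterministic. So (3), (4) and the isometry give
$$\|\mathbb E_k\xi_k\|\le Ch(1+\|v_k\|),\qquad\mathbb E_k\|\xi_k\|^p\le Ch(1+\|v_k\|^p)\quad(p=2,4).$$
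Since $\|w_k\|=\|v_k\|$, it follows that
$$|\mathbb E_k\eta_k|\le Ch(1+\mathcal E_k),\qquad\mathbb E_k\eta_k^2\le Ch(1+\mathcal E_k^2).$$
In particular, $\mathcal E_k$ and $\eta_k$ are square integrable by induction. Summing (11) gives
$$Y_l:=\max_{j\le l}\Big(\mathcal E_j+2\nu h\sum_{k=1}^j\|\nabla v_k\|^2\Big)\le\mathcal E_0+\sum_{k<l}|\mathbb E_k\eta_k|+\max_{j\le l}\Big|\sum_{k<j}(\eta_k-\mathbb E_k\eta_k)\Big|.$$
By Cauchy–Schwarz and Doob's inequality, $\mathbb EY_l^2\le C+Ch\sum_{k<l}\mathbb EY_k^2$. Gronwall's lemma gives $\mathbb EY_{T/h}^2\le C$. The remaining term $h\|\nabla v_0\|^2$ is bounded by (9). ∎

For $\psi\in\mathcal V$ and $x=(\rho,u)\in\mathcal X$, define the following functions of time:
$$\begin{aligned}a_\psi(x)&=\langle\rho\,\sigma(t,u),\psi\rangle\in\mathcal K,\\ \beta_\psi(x)&=\langle\rho u,u\cdot\nabla\psi\rangle+\nu\langle u,\Delta\psi\rangle+\langle\rho\, b(t,u),\psi\rangle,\\ B_\psi(x)&=\langle\rho u-\rho_0u_0,\psi\rangle-\int_0^t\beta_\psi(x)\,ds.\end{aligned}$$
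The momentum equation (2) now reads $B_\psi=I(a_\psi)$. By (3), at each time,
$$\|a_\psi\|_{\mathcal K}^2+|\beta_\psi|\le C_\psi(1+\|u\|^2).\tag{12}$$

**Lemma 2 (consistency).** *For $\psi\in V_n$, all $k,l$ and all $t<T$:*

1. $|\langle(\rho^n(t)-\rho_k)v_k,\psi\rangle|\le C_\psi|t-t_k|\,U\|\nabla v_k\|$;
2. $\mathbb E|\langle\rho_lv_l-\rho_kv_k,\psi\rangle|^2\le C_\psi|t_l-t_k|$;
3. $\mathbb E\big[1\wedge\|B_\psi(X_n)-I(a_\psi(X_n))\|_{L^2(0,T)}\big]\le C_\psi h^{1/2}$.

*Proof.* Part 1 is (8) with $\varphi=v_k\cdot\psi$, together with Poincaré's inequality.

Since $\rho_{k+1}w_k=S_{v_k}^h(\rho_kv_k)$, equations (10) and (6) give
$$\langle\rho_{k+1}v_{k+1}-\rho_kv_k,\psi\rangle=\int_{t_k}^{t_{k+1}}\beta_\psi(X_n)\,ds+\int_{t_k}^{t_{k+1}}a_\psi(X_n)\,dL+R_k,\tag{13}$$
where
$$R_k=\int_0^h\big\langle\rho^n(t_k+s)(S_{v_k}^sv_k-v_k),\,v_k\cdot\nabla\psi\big\rangle ds+\nu h\langle v_{k+1}-v_k,\Delta\psi\rangle.$$
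As $S_v^s$ is an isometry, $|R_k|\le C_\psi h(1+U^2)$. Summing (13) and using (12), the Itô isometry and Lemma 1 proves part 2.

By (6) and (9), $\|S_{v_k}^sv_k-v_k\|\le h^{1/2}U^2$ for $s\le h$. The second term of $R_k$ telescopes. Hence
$$\max_l\Big|\sum_{k<l}R_k\Big|\le C_\psi h^{1/2}(1+U^3).\tag{14}$$
For $t\in[t_l,t_{l+1})$, the difference in part 3 equals
$$\sum_{k<l}R_k+\langle(\rho^n(t)-\rho_l)v_l,\psi\rangle-\int_{t_l}^t\beta_\psi(X_n)\,ds-\int_{t_l}^ta_\psi(X_n)\,dL.$$
The first three terms are bounded by $C_\psi h^{1/2}(1+U^3)$, by (14), part 1 with (9), and (12) respectively. The last has second moment at most $C_\psi h$. Lemma 1 now gives part 3. ∎

## 4. Tightness

**Lemma 3.** *The sequence $(X_n)$ is tight in $\mathcal X$.*

*Proof.* For $\theta\in\Theta$ and $y\in V$,
$$m\|y\|^2\le\langle\theta y,y\rangle=\langle P_N(\theta y),y\rangle+\langle\theta y,y-P_Ny\rangle.$$
By (5) this gives
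$$m\|y\|\le\|P_N(\theta y)\|+M\varepsilon_N\|\nabla y\|.\tag{15}$$
Let $n\ge N$. Apply (15) with $\theta=\rho_l$ and $y=v_l-v_k$, and split, as in [4],
$$\theta y=(\rho_lv_l-\rho_kv_k)-(\rho_l-\rho_k)v_k.$$
Parts 1 and 2 of Lemma 2, with $\psi=e_1,\dots,e_N$, then give
$$\mathbb E\|u^n(t)-u^n(s)\|^2\le\big(C_N(|t-s|+h)+C\varepsilon_N^2\big)\big(\gamma_n(t)+\gamma_n(s)\big).\tag{16}$$
Here $\gamma_n(t)=1+\mathbb E[(1+U^2)\|\nabla u^n(t)\|^2]$, and $C$ does not depend on $N$. By Lemma 1 and Cauchy–Schwarz, $\int_0^T\gamma_n\,dt\le C$.

Divide $[0,T)$ into $r$ equal intervals. Let $\bar u^n$ be the step function obtained by averaging $u^n$ over each of them. Jensen's inequality, (16) and (5) give
$$\mathbb E\|u^n-P_N\bar u^n\|_{L^2(0,T;H)}^2\le C_N(1/r+h_n)+C\varepsilon_N^2.$$
The function $P_N\bar u^n$ lies in a finite-dimensional space that depends only on $N$ and $r$.

Choosing first $N$ and then $r$, we find for each $i\ge1$ a finite-dimensional subspace $\Sigma_i\subset L^2(0,T;H)$ with
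$$\mathbb E\operatorname{dist}(u^n,\Sigma_i)^2\le4^{-i}$$
for all large $n$. By dominated convergence, we can enlarge $\Sigma_i$ so that this also holds for the finitely many other $n$. Put
$$\Psi(u)=\|u\|_{L^2(0,T;H)}^2+\sum_i2^i\operatorname{dist}(u,\Sigma_i)^2.$$
Then $\sup_n\mathbb E\Psi(u^n)<\infty$. The sublevel sets of $\Psi$ are closed and totally bounded, hence compact. Markov's inequality shows that $(u^n)$ is tight, and the remark after (8) finishes the proof. ∎

## 5. The limit

The next lemma is the compactness principle for stable convergence (see [8]). We include its proof.

**Lemma 4.** *There are a subsequence and a probability $Q$ on $\Omega\times\mathcal X$ with first marginal $P$ such that the following holds. With $X(\omega,x)=x$, we have $(\zeta,X_n)\to(\zeta,X)$ in law for every random variable $\zeta$ on $\Omega$ with values in a Polish space.*

*Proof.* Let $\mathbf X=(X_1,X_2,\dots)\in\mathcal X^{\mathbb N}$. By Prokhorov's theorem, a subsequence of $(\mathbf X,X_n)$ converges in law. Disintegrate the limit as $P(\mathbf X\in dy)K(y,dx)$, and set
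$$Q(d\omega,dx)=P(d\omega)K(\mathbf X(\omega),dx).$$
For $\phi\in C_b(\mathcal X)$, we have
$$\mathbb E[\chi\,\phi(X_n)]\to\mathbb E_Q[\chi\,\phi(X)]\tag{17}$$
whenever $\chi$ is a bounded continuous function of $\mathbf X$. By density in $L^1$, this extends to bounded measurable functions of $\mathbf X$. It then extends to every bounded random variable $\chi$ on $\Omega$, since replacing $\chi$ by $\mathbb E[\chi|\mathbf X]$ changes neither side.

Taking for $\chi$ the bounded continuous functions of $\zeta$ identifies every limit law of the tight sequence $(\zeta,X_n)$. ∎

We show that $X=(\rho,u)$ is a solution on $(\Omega\times\mathcal X,Q)$. The norms of $L^\infty(0,T;H)$ and $L^2(0,T;V)$ are lower semicontinuous on $L^2(0,T;H)$. So Lemma 1 gives
$$\mathbb E_Q\|u\|_{L^\infty(0,T;H)}^4+\mathbb E_Q\|u\|_{L^2(0,T;V)}^4<\infty.\tag{18}$$

**The filtration.** The pair $(W,\pi)$ has the same law under $Q$ as under $P$. Let $\mathcal G_t$ be generated by $\mathcal F_t$ and the restriction $X|_{[0,t]}$. Let $\mathcal N_t$ be generated by the increments of $W$ and $\pi$ after time $t$.

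Take $A\in\mathcal F_t$, $A'\in\mathcal N_t$, and a bounded continuous function $\phi$ of the restriction to $[0,t]$. Since $X_n$ is adapted,
$$\mathbb E[1_{A'}1_A\phi(X_n)]=P(A')\,\mathbb E[1_A\phi(X_n)].$$
By (17), this identity passes to the limit. Thus $\mathcal G_t$ is independent of $\mathcal N_t$ under $Q$. So is $\mathcal G_{t+}$, because the σ-fields $\mathcal N_s$ with $s>t$ generate $\mathcal N_t$. Hence $W$ and $\pi$ are a Brownian motion and a Poisson random measure for the usual augmentation of $(\mathcal G_t)$.

The process $\rho$ is weakly continuous and adapted. For $u$ we use the predictable representative $\lim_jj\int_{(t-1/j)^+}^tu\,ds$, set to $0$ where the limit does not exist. Then $I(a_\psi(X))$ is well defined, by (12) and (18).

**Lemma 5.** *For each $\psi=e_j$, we have $B_\psi(X)=I(a_\psi(X))$ in $L^2(0,T)$, $Q$-almost surely.*

*Proof.* Drop the index $\psi$, and write $|\cdot|$ for the norm of $L^2(0,T;\mathcal K)$.

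*Step 1: the maps $B:\mathcal X\to L^2(0,T)$ and $a:\mathcal X\to L^2(0,T;\mathcal K)$ are continuous.* Let $(\rho_i,u_i)\to(\rho,u)$ be a convergent sequence of points of $\mathcal X$. Passing to a subsequence, we may assume that $u_i(t)\to u(t)$ in $H$ for a.e. $t$, with $\|u_i(t)\|$ dominated by a function in $L^2(0,T)$.

At such a time, $\langle\rho_iu_i,\psi\rangle$ and $\beta(\rho_i,u_i)$ converge by (7). So does
$$a(\rho_i,u_i)=\langle\rho_i(\sigma(t,u_i)-\sigma(t,u)),\psi\rangle+\langle\rho_i\sigma(t,u),\psi\rangle.$$
Indeed, the first term tends to $0$ in $\mathcal K$ by continuity of $\sigma$. The second converges by (7) and dominated convergence on $\Gamma$. Now (12) and dominated convergence in $t$ prove the claim.

*Step 2: elementary integrands.* The set $a(\mathcal X)$ is separable. It therefore lies in $L^2(0,T;\mathcal K_0)$ for a separable closed subspace $\mathcal K_0\subset\mathcal K$. Let $(\kappa_i)$ be an orthonormal basis of $\mathcal K_0$. With $s_l=lT/r$, define the delayed averages
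$$A_r\alpha=\sum_{l=1}^{r-1}\sum_{i\le r}c_{li}(\alpha)\,1_{(s_l,s_{l+1}]}\kappa_i,\qquad c_{li}(\alpha)=\frac rT\int_{s_{l-1}}^{s_l}(\alpha(s),\kappa_i)_{\mathcal K}\,ds.$$
The $A_r$ are contractions of $L^2(0,T;\mathcal K_0)$. They converge strongly to the identity, since they do so on continuous scalar functions times $\kappa_i$.

If $\alpha$ is predictable, then $c_{li}(\alpha)$ is known at time $s_l$. Hence
$$I(A_r\alpha)=\sum_{l,i}c_{li}(\alpha)\,\zeta_{li},\qquad\zeta_{li}=I(1_{(s_l,s_{l+1}]}\kappa_i).$$
The $\zeta_{li}$ are finitely many $L^2(0,T)$-valued random variables on $\Omega$, and they do not depend on $n$. Thus $B(X_n)-I(A_ra(X_n))$ is a fixed continuous function of $(\zeta,X_n)$. By Lemma 4,
$$B(X_n)-I(A_ra(X_n))\to B(X)-I(A_ra(X))\quad\text{in law in }L^2(0,T).\tag{19}$$

*Step 3: removing $A_r$.* Put $\delta_r^2=T\,\mathbb E_Q|a(X)-A_ra(X)|^2$. By dominated convergence, $\delta_r\to0$. For fixed $r$, the variables $|a(X_n)-A_ra(X_n)|^2$ converge in law. They are bounded in $L^2(\Omega)$ by (12) and Lemma 1. Hence
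$$T\,\mathbb E|a(X_n)-A_ra(X_n)|^2\to\delta_r^2.$$
Write $[Y]$ for the expectation of $1\wedge\|Y\|_{L^2(0,T)}$. By (19), part 3 of Lemma 2 and the Itô isometry,
$$[B(X)-I(A_ra(X))]=\lim_n\,[I(a(X_n)-A_ra(X_n))]\le\delta_r.$$
The isometry also gives $[I(A_ra(X)-a(X))]\le\delta_r$. Therefore $[B(X)-I(a(X))]\le2\delta_r\to0$. ∎

## 6. From almost every time to every time

Equation (1) holds because $X\in\mathcal X$, and Lemma 5 gives the momentum equation for a.e. $t$. It remains to choose good paths. We work on the event of full probability where the norms in (18) are finite and Lemma 5 holds for all $j$. Off this event, put $(\rho,u)=(\rho_0,0)$.

**The density is strongly continuous.** We use a simple case of the DiPerna–Lions commutator argument [6]. Extend $\rho$ and $u$ by zero to $\mathbb R^3$, so that $u\in L^2(0,T;H^1(\mathbb R^3))$ and $\operatorname{div}u=0$. Let a subscript $\varepsilon$ denote standard mollification in space.

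Equation (1) gives $\partial_t\rho_\varepsilon=-\operatorname{div}(\rho u)_\varepsilon$ on $\mathbb R^3$. Since $\langle\rho_\varepsilon u,\nabla\rho_\varepsilon\rangle=0$,
$$\tfrac12\tfrac d{dt}\|\rho_\varepsilon\|^2=\langle(\rho u)_\varepsilon-\rho_\varepsilon u,\nabla\rho_\varepsilon\rangle.$$
Writing out the convolutions gives
$$\|(\rho u)_\varepsilon-\rho_\varepsilon u\|\le M\sup_{|y|\le\varepsilon}\|u(\cdot-y)-u\|\le M\varepsilon\|\nabla u\|,\qquad\varepsilon\|\nabla\rho_\varepsilon\|\le C\sup_{|y|\le\varepsilon}\|\rho(\cdot-y)-\rho\|.$$
The last quantity is bounded and tends to $0$ at each time. By dominated convergence, $\|\rho(t)\|=\|\rho_0\|$ for all $t$. Together with weak continuity, this gives $\rho\in C([0,T];L^2(D))$.

**The velocity has a weakly càdlàg version.** The processes
$$q_j(t)=\langle\rho_0u_0,e_j\rangle+\int_0^t\beta_{e_j}(X)\,ds+I(a_{e_j}(X))(t)$$
are adapted and càdlàg. They equal $\langle\rho(t)u(t),e_j\rangle$ for a.e. $t$. By Bessel's inequality, right-continuity and Fatou's lemma,
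$$\sum_jq_j(t)^2\le M^2\|u\|_{L^\infty(0,T;H)}^2\qquad\text{for every }t<T.$$
Thus $q=\sum_jq_je_j$ is adapted and weakly càdlàg in $H$.

For $\theta\in\Theta$, define $\Lambda_\theta:H\to H$ by $\langle\Lambda_\theta y,y'\rangle=\langle\theta y,y'\rangle$. It is self-adjoint with $m\le\Lambda_\theta\le M$, and
$$\|\Lambda_{\theta'}^{-1}y-\Lambda_\theta^{-1}y\|\le m^{-1}\|(\theta-\theta')\Lambda_\theta^{-1}y\|.$$
By dominated convergence, $\theta\mapsto\Lambda_\theta^{-1}y$ is continuous for the $L^2$ norm on $\Theta$.

Redefine $u(t):=\Lambda_{\rho(t)}^{-1}q(t)$. This changes $u$ only on a null set of times. For $y\in H$, the process
$$\langle u(t),y\rangle=\langle q(t),\Lambda_{\rho(t)}^{-1}y\rangle$$
is adapted and càdlàg. So $u$ is weakly càdlàg and progressively measurable. Since $\|u(t)\|\le\|q(t)\|/m$, the bound (18) gives (a).

**The momentum equation.** The weak left limit $u(s-)$ is predictable and equals $u(s)$ for a.e. $s$. Using it as the predictable representative therefore changes none of the integrals. By construction, $\langle\rho(t)u(t),e_j\rangle=q_j(t)$ for every $t<T$. Hence $B_\psi(X)=I(a_\psi(X))$ at every time, for all $\psi$ in the span of the $e_j$.

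Write $\langle u,\Delta\psi\rangle=-\langle\nabla u,\nabla\psi\rangle$. Every term of the equation is then continuous in $\psi\in V$, uniformly in $t$ in probability. For the stochastic integral this follows from the isometry and Doob's inequality. For the convection term it follows from
$$|\langle\rho u,u\cdot\nabla\psi\rangle|\le M\|u\|_{L^4}^2\|\nabla\psi\|\le C\|\nabla u\|^2\|\nabla\psi\|.$$
So the equation holds for all $\psi\in V$. Finally, the term $\int_{Z_1}G\,d\mu$ in $b$ cancels the compensator on $Z_1$, which gives (2). The theorem is proved. ∎
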